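\documentclass[a4paper,twoside]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{remark}
\newtheorem*{Rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ma}{\mathsf{a}}
\newcommand{\mb}{\mathsf{b}}
\newcommand{\mc}{\mathsf{c}}
\newcommand{\md}{\mathsf{d}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\Hom}{\mathrm{Hom}}
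\DeclareMathOperator{\adj}{adj}

\begin{document}

\title[Yang--Baxter maps beyond the centrality assumption]
{Non-commutative rational Yang--Baxter maps beyond the centrality assumption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{functional Yang--Baxter equation; geometric $R$-matrix; non-commutative rational maps; Sylvester equation; homogeneous vector bundles}
\subjclass[2020]{16T25, 16K40, 14E07, 14M17, 37K60}

\begin{abstract}
Doliwa extended the geometric $R$-matrix of type $A$ to non-commuting variables, assuming that two products of the variables are central. We show that an explicit rational Yang--Baxter map still exists when just one of the products is algebraic over the centre. Then we prove that some constraint is unavoidable: no Yang--Baxter map given by rational expressions in free variables reduces to the geometric $R$-matrix when the variables commute. The non-commutative map is not assumed to be reversible or to have a Lax representation. The same conclusion holds for all ten quadrirational maps of the $F$ and $H$ lists, including the Adler map.
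\end{abstract}
\maketitle

\section{Introduction}

A \emph{Yang--Baxter map} \cite{Drinfeld,Veselov} on a set $\mathcal{X}$ is a transformation $R$ of $\mathcal{X}^2$ whose copies $R_{ij}$, acting on the indicated factors of $\mathcal{X}^3$, obey
\begin{equation} \label{eq:YB}
R_{12}\circ R_{13}\circ R_{23}=R_{23}\circ R_{13}\circ R_{12}.
\end{equation}
Put $r=\tau\circ R$, where $\tau$ exchanges the factors. Then \eqref{eq:YB} is the braid relation $r_1r_2r_1=r_2r_1r_2$ for $r_1=r\times\mathrm{Id}$ and $r_2=\mathrm{Id}\times r$. The map $R$ is \emph{reversible} if $r^2=\mathrm{Id}$.

Let $\bx=(x_k)$ and $\by=(y_k)$ be $L$-periodic sequences of invertible elements of a ring $\cA$. Define
\begin{gather*}
\alpha_k=x_kx_{k+1}\cdots x_{k+L-1},\qquad \beta_k=y_ky_{k+1}\cdots y_{k+L-1},\\
\cP_k^{(\ell)}=\sum_{j=0}^{\ell}y_k\cdots y_{k+j-1}\,x_{k+j+1}\cdots x_{k+\ell},\qquad \cP_k=\cP_k^{(L-1)}.
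\end{gather*}
We call $\alpha=\alpha_1$ and $\beta=\beta_1$ the \emph{monodromies}. For commuting variables the formulas
\begin{equation} \label{eq:geom}
\tilde{x}_k=\cP_kx_k\cP_{k+1}^{-1},\qquad \tilde{y}_k=\cP_k^{-1}y_k\cP_{k+1}
\end{equation}
define the \emph{geometric $R$-matrix} \cite{KNY,Etingof}. Doliwa \cite{Doliwa} proved that they give a reversible Yang--Baxter map over a division ring, provided that both monodromies are central. We ask how far this hypothesis can be relaxed without losing rationality.

Say that $\bx$ and $\by$ are \emph{separated} if there is a polynomial $f(t)=\sum f_mt^m$ with central coefficients such that one of $f(\alpha)$, $f(\beta)$ is zero and the other is invertible.

\begin{Th} \label{th:alg}
Let $f$ separate $\bx$ and $\by$. Put
\begin{equation} \label{eq:h-explicit}
\cQ_k=\sum_{m\geq1}f_m\cP_k^{(mL-1)},\qquad
h_k=\begin{cases}-f(\beta_k)^{-1}\cQ_k&\text{if } f(\alpha)=0,\\ \cQ_kf(\alpha_k)^{-1}&\text{if } f(\beta)=0.\end{cases}
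\end{equation}
Then $h_k$ does not depend on $f$. The map
\begin{equation} \label{eq:R}
R\colon(\bx,\by)\mapsto(\tilde{\bx},\tilde{\by}),\qquad \tilde{x}_k=h_kx_kh_{k+1}^{-1},\qquad \tilde{y}_k=h_k^{-1}y_kh_{k+1},
\end{equation}
is reversible and satisfies \eqref{eq:YB} on pairwise separated triples.
\end{Th}

For central $\alpha\neq\beta$ in a division ring we have $h_k=(\alpha-\beta)^{-1}\cP_k$, and we recover \eqref{eq:geom}. In general one of the sequences need not satisfy any relation. For instance, if $L=2$, only $x_1x_2$ is central, and $y_1,y_2$ are free, then \eqref{eq:R} simplifies to
\begin{equation*}
\tilde{x}_1=(x_1+y_2)^{-1}x_1(x_2+y_1),\qquad \tilde{y}_1=(x_2+y_1)^{-1}y_1(x_1+y_2).
\end{equation*}
This differs from \eqref{eq:geom} only in the order of factors. One may therefore hope that a better choice of formulas would work with no constraint at all. Our main result says that there is no such choice.

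Let $R$ be a birational Yang--Baxter map on $\CC^L$. A \emph{free lift} of $R$ is a solution of \eqref{eq:YB} given by $2L$ rational expressions in $2L$ free variables over $\CC$, which can be evaluated at general commuting values of the variables and give $R$ there.

\begin{Th} \label{th:no}
For every $L\geq2$ the geometric $R$-matrix has no free lift. Neither has any of the ten quadrirational maps $F_{\mathrm I},\dots,F_{\mathrm V}$, $H_{\mathrm I}$, $H_{\mathrm{II}}$, $H^A_{\mathrm{III}}$, $H^B_{\mathrm{III}}$, $H_{\mathrm V}$ of \cite{ABS,PSTV}, regarded as a Yang--Baxter map on $\CC^2$ with the parameter as the second variable. Both statements remain true after any birational change of coordinates in $\CC^L$, respectively $\CC^2$.
\end{Th}

The closest earlier work is by Doliwa and Noumi \cite{DN}. For free variables they reduced the refactorization problem behind \eqref{eq:geom} to a Sylvester equation, solved it in Mal'cev--Neumann series, and showed that these series are not rational. That result concerns one particular system of equations. Theorem~\ref{th:no} excludes all rational formulas, whatever equations they solve. It also explains why central quantities persist in the non-Abelian quadrirational maps of \cite{KK,Kassotakis}. The quantum geometric $R$-matrix of \cite{ILP} is rational too, and there the constraints are commutation relations.

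Yang--Baxter maps defined by Sylvester equations go back to Odesskii's work on factorization of matrix polynomials \cite{Odesskii}; see also \cite{KKN}. Solving such an equation with an annihilating polynomial is classical \cite{Johnson}. Theorem~\ref{th:alg} combines these ideas over an arbitrary ring. Most of the work in this paper goes into Theorem~\ref{th:no}.

Section~\ref{sec:alg} contains the proof of Theorem~\ref{th:alg}. In Section~\ref{sec:no} we evaluate a supposed lift on triangular $2\times2$ matrices. We show that the braid relation forces a pole where an eigenvalue of one monodromy meets an eigenvalue of the other, and that a rational expression cannot have this pole.

\begin{Rem}
Identities between rational maps are asserted where the required inverses exist. An identity in the free skew field \cite{Cohn} holds, in particular, for all matrices at which both sides are defined. In Section~\ref{sec:no} varieties are complex, the topology is the Zariski topology, and ``general'' means ``in a suitable dense open subset''. A function is regular \emph{along} an irreducible subvariety if it is regular at a general point of it.
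\end{Rem}

\section{The companion map without the centrality assumption} \label{sec:alg}

\subsection{The linear equations}
Let $A(\bx)$ act from the right on sequences $\phi\colon\ZZ\to\cA$ by
\begin{equation} \label{eq:A}
(\phi A(\bx))_k=\phi_{k+1}-\phi_kx_k .
\end{equation}
The refactorization problem $A(\bx)A(\by)=A(\bx')A(\by')$, which defines the companion of the KP map \cite{Doliwa}, reads
\begin{equation} \label{eq:refac}
x'_ky'_k=x_ky_k,\qquad y'_k+x'_{k+1}=y_k+x_{k+1}.
\end{equation}
As in \cite{DN}, we solve it through the linear system
\begin{equation} \label{eq:h}
h_kx_k-y_kh_{k+1}=1,\qquad h_{k+L}=h_k .
\end{equation}
Call $\bx$ and $\by$ \emph{non-resonant} if $h\mapsto h\alpha-\beta h$ and $h\mapsto h\beta-\alpha h$ are bijections of $\cA$. Like separation, this property depends only on the conjugacy classes of $\alpha$ and $\beta$.

\begin{Lem} \label{lem:h}
For a non-resonant pair the system \eqref{eq:h} has exactly one solution. A separated pair is non-resonant, and the solution is then \eqref{eq:h-explicit}.
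\end{Lem}
\begin{proof}
The recurrence in \eqref{eq:h} determines all $h_k$ from $h_1$. Iterating it gives $h_1\alpha-\beta h_{L+1}=\cP_1$. Hence periodic solutions correspond to solutions of $h_1\alpha-\beta h_1=\cP_1$, which proves the first claim.

Right multiplication by $\alpha$ commutes with left multiplication by $\beta$. The difference of these operators is therefore a commuting factor of the operator $h\mapsto hf(\alpha)-f(\beta)h$, which is bijective if $f$ separates the pair. The same holds with $\alpha$ and $\beta$ exchanged, so the pair is non-resonant.

Comparing the two expansions
\begin{equation*}
\cP_k^{(\ell)}=\cP_k^{(\ell-1)}x_{k+\ell}+y_k\cdots y_{k+\ell-1}=x_{k+1}\cdots x_{k+\ell}+y_k\cP_{k+1}^{(\ell-1)}
\end{equation*}
for $\ell=mL$, and summing with weights $f_m$, we get
\begin{equation*}
\cQ_kx_k-y_k\cQ_{k+1}=f(\alpha_{k+1})-f(\beta_k).
\end{equation*}
Since $\alpha_kx_k=x_k\alpha_{k+1}$ and $\beta_ky_k=y_k\beta_{k+1}$, in both cases \eqref{eq:h-explicit} satisfies \eqref{eq:h}.
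\end{proof}

\begin{Prop} \label{prop:r}
Let $\bx,\by$ be non-resonant, with all $h_k$ invertible. Then
\begin{equation} \label{eq:r}
x'_k=x_k-h_k^{-1}=h_k^{-1}y_kh_{k+1},\qquad y'_k=y_k+h_{k+1}^{-1}=h_kx_kh_{k+1}^{-1}
\end{equation}
solve \eqref{eq:refac}. The map $r\colon(\bx,\by)\mapsto(\bx',\by')$ exchanges the conjugacy classes of the monodromies and is an involution.
\end{Prop}
\begin{proof}
The two forms of each expression agree by \eqref{eq:h}. The additive equation in \eqref{eq:refac} is immediate, and
\begin{equation*}
x'_ky'_k-x_ky_k=h_k^{-1}(h_kx_k-y_kh_{k+1}-1)h_{k+1}^{-1}=0 .
\end{equation*}
The new monodromies are $h_1^{-1}\beta h_1$ and $h_1\alpha h_1^{-1}$, so the new pair is non-resonant. Finally $-h_kx'_k+y'_kh_{k+1}=1$. Thus $h'_k=-h_k$ by uniqueness, and $r^2=\mathrm{Id}$.
\end{proof}

\subsection{The braid relation}
We use the standard argument by uniqueness of factorization \cite{Odesskii,Veselov}, in a form which needs no determinants.

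\begin{Prop} \label{prop:braid}
The map $r$ satisfies the braid relation on pairwise non-resonant triples.
\end{Prop}
\begin{proof}
Let $(\bx,\by,\bz)$ and $(\hat{\bx},\hat{\by},\hat{\bz})$ be the images of a triple under the two sides of the relation. By Proposition~\ref{prop:r} corresponding monodromies are conjugate, and
\begin{equation*}
A(\bx)A(\by)A(\bz)=A(\hat{\bx})A(\hat{\by})A(\hat{\bz}).
\end{equation*}
Let $\hat\alpha$ be the monodromy of $\hat{\bx}$. All these operators preserve the set of sequences with $\psi_{k+L}=\hat\alpha\psi_k$. On this set $A(\by)$ is injective, because $\psi A(\by)=0$ implies $\psi_1\beta=\hat\alpha\psi_1$ and so $\psi=0$. The same is true of $A(\bz)$.

The solution of $\phi A(\hat{\bx})=0$ with $\phi_1=1$ lies in this set and has invertible terms. Hence $\phi A(\bx)=0$, and $\bx=\hat{\bx}$. The operator $A(\bx)$ is surjective on the set of all sequences, so it can be cancelled. Repeating the argument gives $\by=\hat{\by}$, and then $\bz=\hat{\bz}$.
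\end{proof}

The map \eqref{eq:R} is $\tau\circ r$, so Theorem~\ref{th:alg} follows.

\begin{Cor} \label{cor:matrix}
Over a division ring Theorem~\ref{th:alg} applies whenever the monodromies have distinct minimal polynomials over the centre, a transcendental element being assigned the polynomial $0$. For $\cA=\Mat_n(\CC)$, with $f$ the characteristic polynomial of $\alpha$, it gives a birational reversible Yang--Baxter map on $\Mat_n(\CC)^L$.
\end{Cor}

The matrix formulas involve traces and depend on $n$, so they are not a free lift.

\section{Non-existence of free lifts} \label{sec:no}

\subsection{Maps of Darboux type}
Let $L\geq2$, let $\PP$ be the projective space of row vectors of length $L$, and put $X=\PP\times\CC$. We write points of $X$ as $p=([\phi(p)],\alpha(p))$. Let $A(p;\lambda)$ be an $L\times L$ matrix, rational in $p$ and polynomial in $\lambda$. Following \cite{SV}, consider maps of the form
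\begin{equation} \label{eq:Darboux}
r(p,q^p)=(q,p^q),\qquad\text{where}\quad q^p=\bigl([\phi(q)A(p;\alpha(q))],\,\alpha(q)\bigr).
\end{equation}
We say that $r$ is \emph{of Darboux type} if the following conditions hold.
\begin{itemize}
\item[(D1)] $\det A(p;\lambda)=(\lambda-\alpha(p))\,\kappa_1(p)\,\kappa_2(\lambda)$, with $\kappa_1\neq0$ rational and $\kappa_2\neq0$ polynomial.
\item[(D2)] $\phi(p)A(p;\alpha(p))=0$.
\item[(D3)] For general $\mu$ the right kernels of $A(p;\mu)$, with $p$ general in $\PP\times\{\mu\}$, span $\CC^L$.
\item[(D4)] The map $(p,q)\mapsto(p^q,q^p)$ is birational.
\end{itemize}

\begin{Lem} \label{lem:examples}
For each map $R$ in Theorem~\ref{th:no}, the map $r=\tau\circ R$ is of Darboux type.
\end{Lem}
\begin{proof}
For the geometric $R$-matrix, restrict \eqref{eq:A} to complex sequences with $\phi_{k+L}=\lambda\phi_k$. This gives a matrix $A(\bx;\lambda)$ with determinant $\pm(\lambda-\alpha)$. At $\lambda=\alpha$ its left and right kernels are spanned by
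\begin{equation*}
\phi(\bx)=(1,x_1,\dots,x_1\cdots x_{L-1}),\qquad (x_2\cdots x_L,\dots,x_L,1)^T .
\end{equation*}
The map $\bx\mapsto([\phi(\bx)],\alpha)$ is birational, and (D1)--(D3) hold. The refactorization identity at $\lambda=\beta$ shows that $\phi(\bx')A(\bx;\beta)$ is proportional to $\phi(\by)$. With $r^2=\mathrm{Id}$ this gives \eqref{eq:Darboux}. For fixed $\by,\by'$, equations \eqref{eq:refac} are linear in each pair $x_k,x'_k$, with determinant $y_k-y'_k\neq0$. This proves (D4).

The other ten maps are reversible and quadrirational \cite{PSTV}, so they satisfy (D4). In each of them $r(x,\alpha;y,\beta)=(x',\beta;y',\alpha)$, where $y\mapsto x'$ is fractional linear. The formulas in \cite{PSTV} show that its matrix has determinant $\pm(\beta-\alpha)\kappa$. At $\beta=\alpha$ the matrix has image $x$ and kernel $y_0$, as points of $\PP^1$, where
\begin{equation*}
\begin{array}{c|c|c||c|c|c}
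&\kappa&y_0&&\kappa&y_0\\ \hline
F_{\mathrm I}&\beta(\beta-1)x(x-1)(x-\alpha)&x&H_{\mathrm I}&(\beta-1)x(x-1)(x-\alpha)&\alpha/x\\
F_{\mathrm{II}}&\beta x(x-1)&x&H_{\mathrm{II}}&\beta x(x-1)^2&1/x\\
F_{\mathrm{III}}&\beta x^2&x&H^A_{\mathrm{III}}&\beta x^2&-x\\
F_{\mathrm{IV}}&x&x&H^B_{\mathrm{III}}&x^2&-1/x\\
F_{\mathrm V}&1&x&H_{\mathrm V}&1&-x
\end{array}
\end{equation*}
Take for $A(x,\alpha;\beta)$ the adjugate matrix. Then \eqref{eq:Darboux}, (D1) and (D2) hold. So does (D3), because $y_0$ varies with $x$.
\end{proof}

From now on $r$ is of Darboux type. Fix a finite set $\Sigma\subset\CC$ such that for $\mu\notin\Sigma$ condition (D3) holds, $\kappa_2(\mu)\neq0$, and $A$ and $\kappa_1^{\pm1}$ are regular along $\PP\times\{\mu\}$.

\begin{Lem} \label{lem:dense}
Let $\mu_1,\dots,\mu_n\notin\Sigma$ be distinct.
\begin{itemize}
\item[(i)] The elements $\bigl(A(p;\mu_i)A(p';\mu_i)^{-1}\bigr)_{i=1}^n$, with $p,p'$ in any dense set on which all these matrices are defined and invertible, generate a dense subgroup of $\GL_L^n$.
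\item[(ii)] For general $\phi$ the map $p\mapsto\phi A(p;\mu_1)$ is dominant.
\end{itemize}
\end{Lem}
\begin{proof}
Take a general $p_0=([\phi_0],\mu_1)$ and put $A_0=A(p_0;\mu_1)$. The determinant has a simple zero there. Hence $A_0$ has rank $L-1$, and $\adj A_0=w\phi_0$ for a column $w$ with $\phi_0(\partial_\lambda A)w\neq0$. Differentiating (D2) in a direction $\xi\in T_{p_0}X$ gives
\begin{equation} \label{eq:onto}
\phi_0\,\partial_\xi A=-(\partial_\xi\phi)A_0-(\partial_\xi\alpha)\,\phi_0\,\partial_\lambda A .
\end{equation}
The first term on the right runs through all rows annihilating $w$. So $\phi_0\partial_\xi A$ runs through all rows, which proves (ii).

The closure of the group in (i) is conjugate to the closed group generated by the elements $\bigl(A(p';\mu_i)^{-1}A(p;\mu_i)\bigr)_i$ with general $p,p'$. The Lie algebra of the latter contains $\bigl((A^{-1}\partial_\xi A)(p;\mu_i)\bigr)_i$. Multiply by $\det A(p;\mu_1)$ and let $p\to p_0$. The limit is $(w\phi_0\partial_\xi A,0,\dots,0)$. By \eqref{eq:onto} and (D3) these limits span the first summand of $\mathfrak{gl}_L^n$. The same argument applies to the other summands.
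\end{proof}

\subsection{Triangular extensions}
Fix any birational coordinates $t\colon X\dashrightarrow\CC^L$, and use them to identify general tangent spaces of $X$ with $\CC^L$. Let $Y=X\times X$, with diagonal $\Delta$. For $u=(u_1,u_2)$ and $v=(v_1,v_2)$ in $Y$ put
\begin{equation*}
u^v=(u_1^{v_1},u_2^{v_2}),\qquad s(u)=t(u_1)-t(u_2).
\end{equation*}
A point $(u,\xi)\in Y\times\CC^L$ represents the $L$ matrices
\begin{equation} \label{eq:tri}
\begin{pmatrix}t_k(u_1)&\xi_k\\0&t_k(u_2)\end{pmatrix},\qquad k=1,\dots,L.
\end{equation}
A \emph{triangular extension} of $r$ is a solution of the braid relation of the form
\begin{equation*}
(u,\xi;\ v^u,\eta)\mapsto\bigl(v,\ \ma(v,u)\xi+\mb(v,u)\eta;\ \ u^v,\ \mc(u,v)\xi+\md(u,v)\eta\bigr),
\end{equation*}
with two further properties. The rational $L\times L$ matrices $\ma,\mb,\mc,\md$ are regular along $\Delta\times\Delta$, and the vectors $\xi=s(u)$, $\eta=s(v^u)$ are sent to $s(v)$, $s(u^v)$.

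\begin{Prop} \label{prop:pole}
In every triangular extension of a map of Darboux type, $\mc$ has a pole along at least one of the divisors
\begin{equation*}
\cR_1=\{\alpha(v_1)=\alpha(u_2)\},\qquad \cR_2=\{\alpha(v_2)=\alpha(u_1)\}.
\end{equation*}
\end{Prop}

The proof occupies the next two subsections. We first deduce the main theorem, using the difference calculus of non-commutative rational functions \cite{KVV}.

\begin{proof}[Proof of Theorem~\ref{th:no}]
Suppose that a rational expression $F$ can be evaluated at two scalar points $p$ and $q$. By induction on the expression, it can be evaluated at upper triangular matrices with diagonal entries $p_k,q_k$ and corner entries $\xi_k$. Its value has diagonal entries $F(p),F(q)$ and corner entry $\sum_kF_k(p,q)\xi_k$. Each $F_k$ is a finite sum of products of a rational function of $p$ and a rational function of $q$. Conjugating diagonal matrices by a unipotent matrix shows that
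\begin{equation*}
\sum_kF_k(p,q)(p_k-q_k)=F(p)-F(q).
\end{equation*}

Hence a free lift, evaluated on the matrices \eqref{eq:tri}, gives a triangular extension. Its denominators are products of a function of $(u_1,v_1)$ and a function of $(u_2,v_2)$. Each $\cR_i$ projects onto both of these pairs of variables, so $\mc$ is regular along $\cR_1$ and $\cR_2$. This contradicts Lemma~\ref{lem:examples} and Proposition~\ref{prop:pole}. The coordinates $t$ were arbitrary, which gives the last assertion of the theorem.
\end{proof}

\subsection{Recovering a Lax representation}
Suppose, for a contradiction, that a triangular extension has $\mc$ regular along $\cR_1$ and $\cR_2$. Apply both sides of the braid relation to $\bigl(u,\xi;\ v^u,0;\ (z^u)^{v^u},0\bigr)$ and compare the first components. Together with the condition on $s$ this gives
\begin{align}
\ma(z,u)&=\ma(z,v)\,\ma(v,u)+\mb(z,v)\,\ma(z^v,u^v)\,\mc(u,v), \label{eq:K}\\
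s(z)&=\ma(z,v)\,s(v)+\mb(z,v)\,s(z^v). \label{eq:S}
\end{align}
Differentiating the condition on $s$ shows that on $\Delta\times\Delta$ the matrices $\ma,\mb,\mc,\md$ are the blocks of the differential of $r$. There $\ma(z,v)$ and $\mb(z,v)$ are the partial derivatives of $z$, regarded as a function of $v$ and $z^v$. In particular $\mb$ is invertible along $\Delta\times\Delta$. So is $\mc$, by (D4).

For $\lambda\in\CC$ put
\begin{equation*}
\Gamma_j=\{u\in Y:\alpha(u_j)=\lambda\},\qquad Z=\Gamma_1\cap\Gamma_2\cong\PP\times\PP,\qquad \delta=Z\cap\Delta\cong\PP .
\end{equation*}
Fix $\lambda\notin\Sigma$ satisfying the following conditions, which exclude only finitely many values.
\begin{itemize}
\item[(G1)] $t$ is a local isomorphism along $\PP\times\{\lambda\}$.
\item[(G2)] $\ma$, $\mb^{\pm1}$ and $\mc^{\pm1}$ are regular along $\delta\times\Delta$ and along $\Delta\times\delta$.
\item[(G3)] $\mc$ is regular along each $\cR_i\cap(\Gamma_j\times Y)$, and its general rank there equals its general rank on $\cR_i$.
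\end{itemize}
From now on $z$ is restricted to $Z$, as (G1) and (G2) allow. Then $z^v=zg_v$, where
\begin{equation*}
g_v=\bigl(A(v_1;\lambda),A(v_2;\lambda)\bigr)\in\GL_L^2 .
\end{equation*}

\begin{Lem} \label{lem:div}
Let $D\subset Z\times Y$ be an irreducible polar divisor of $\ma(z,u)$ which projects onto $Z$, and whose projection to $Y$ contains $\delta$. Then $D$ is given by an equation $\gamma(\alpha(u_1),\alpha(u_2))=0$.
\end{Lem}
\begin{proof}
Fix a general $v$. The map $\theta_v(z,u)=(z^v,u^v)$ is a local isomorphism along $D$. By (G2), all factors on the right of \eqref{eq:K} other than $\ma(z^v,u^v)$ are regular along $D$. Hence $\theta_v$ carries $D$ to a polar divisor of $\ma$. There are finitely many of these, so it is the same divisor for a dense set of $v$. For $v,v'$ in that set, $D$ is invariant under $\theta_{v'}^{-1}\theta_v$.

View $Z\times Y$ as a bundle over the plane of $(\alpha(u_1),\alpha(u_2))$, with fibre $\PP\times\PP\times\PP\times\PP$. On a general fibre the maps $\theta_{v'}^{-1}\theta_v$ generate a dense subgroup of $\GL_L^4$. Indeed, in its closure $v_1$ and $v_2$ vary independently, and Lemma~\ref{lem:dense}(i) applies to each. So $D$ either contains or misses a general fibre. Being a divisor, it is the preimage of a plane curve.
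\end{proof}

In particular no polar divisor of $\ma(z,u)$ dominates both $Z$ and $Y$. Thus $\ma$ is regular on a product of affine open sets, and its entries lie in $\CC(Z)\otimes\CC(Y)$. Let $M\subset\CC(Z)^L$ be the complex span of $s|_Z$ and of the functions
\begin{equation*}
B_u\xi=\ma(\,\cdot\,,u)\xi,\qquad u\in Y\text{ general},\quad \xi\in\CC^L .
\end{equation*}
Then $M$ is finite-dimensional, its elements are regular along $\delta$, and $u\mapsto B_u$ is a rational map from $Y$ to $\Hom(\CC^L,M)$. Put $(T_vF)(z)=\mb(z,v)F(zg_v)$. Equations \eqref{eq:K} and \eqref{eq:S} become
\begin{align}
B_u&=B_v\,\ma(v,u)+T_vB_{u^v}\,\mc(u,v), \label{eq:K2}\\
B_v\,s(v)&=s-T_vs . \label{eq:S2}
\end{align}
Since $\mc$ is generically invertible, $T_v$ preserves $M$ for general $v\in Y$. By continuity it does so for general $v\in\Delta$ as well. It is injective, so it belongs to $\GL(M)$.

Let $H\subset\GL(M)\times\GL_L^2$ be the closure of the group generated by the pairs $(T_v,g_v)$. By Lemma~\ref{lem:dense} it projects onto $\GL_L^2$. The next lemma shows that the Lax matrix must reappear in the extension.

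\begin{Lem} \label{lem:M}
After exchanging the two factors of $Y$ if necessary, $M$ has an $H$-invariant subspace $N\cong\Mat_L(\CC)$ of codimension at most one, with the following properties.
\begin{itemize}
\item[(i)] Each $(T,g_1,g_2)\in H$ acts on $N$ as a scalar multiple of $m\mapsto g_1mg_2^{-1}$.
\item[(ii)] $s$ belongs to $N$ and is the unit matrix.
\item[(iii)] For general $v=(p,p)\in\Delta$ we have $B_v\xi\in N$. Modulo scalar matrices, $B_v\xi$ is a fixed non-zero multiple of $(\partial_\xi A)A^{-1}$, evaluated at $(p;\lambda)$.
\end{itemize}
\end{Lem}
\begin{proof}
Let $\cT$ be the tangent bundle of $\PP$. We use the following standard facts \cite{OSS}: the endomorphisms of $\cT$ are scalar, $\Hom(\cT,\cO)=0$, $H^0(\cT)=\mathfrak{sl}_L$, and the cohomology of the twists of $\cT$ is given by the Euler sequence.

\emph{Step 1: a vector bundle.}
For general $z\in Z$ let $M_z=\{F\in M:F(z)=0\}$. We have $T_vM_{zg_v}=M_z$, so the rational map $z\mapsto M_z$ to a Grassmannian is $H$-equivariant. As $H$ is transitive on $Z$, this map is regular everywhere. The quotients $E_z=M/M_z$ form an $H$-equivariant vector bundle $E$, generated by the subspace $M\subset H^0(E)$.

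Evaluation gives a rational bundle map $\iota\colon E\dashrightarrow\cO^L$. It is generically injective, is regular along $\delta$, and satisfies
\begin{equation} \label{eq:iota}
\iota_z\circ T_v=\mb(z,v)\circ\iota_{zg_v}.
\end{equation}
For general $z\in\delta$ and $v\in Y$ the matrix $\mb(z,v)$ is invertible, and $zg_v$ is general in $Z$ by Lemma~\ref{lem:dense}(ii). Hence $\iota_z$ is injective for general $z\in\delta$.

\emph{Step 2: its restriction to the diagonal.}
By (G1) we may regard $\iota|_\delta$ as a rational map from $E|_\delta$ to $TX|_{\PP\times\{\lambda\}}=\cT\oplus\cO$. For general $v=(p,p)\in\Delta$ and $z\in\delta$, the matrix $\mb(z,v)$ is the inverse differential of the map $q\mapsto q^p$. This map is an automorphism of a neighbourhood of $\PP\times\{\lambda\}$. By \eqref{eq:iota}, the proper closed set where $\iota|_\delta$ fails to be regular and injective is invariant under a general $A(p;\lambda)$. By Lemma~\ref{lem:dense} it is empty. Thus $E|_\delta$ is a subbundle of $\cT\oplus\cO$.

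The section $s$ vanishes on $\delta$, so its first derivatives along $Z$, at points of $\delta$, lie in $E|_\delta$. By the definition of $s$ they span $\cT$. Therefore
\begin{equation*}
E|_\delta=\cT\qquad\text{or}\qquad E|_\delta=\cT\oplus\cO .
\end{equation*}

\emph{Step 3: its composition factors.}
By Levi's theorem the inclusion of the simply connected group $\SL_L^2$ in $\GL_L^2$ lifts to $H$. So $E$ is $\SL_L^2$-homogeneous. Its composition factors are exterior products $F_1\boxtimes F_2$, where each $F_i$ comes from an irreducible representation of the Levi subgroup $\GL_{L-1}$ of a point stabilizer in $\SL_L$.

The diagonal $\SL_L$ preserves $\cT\subset E|_\delta$, since $\Hom(\cT,\cO)=0$. It acts in the standard way on $\cT$ and on the quotient, because these bundles have only scalar endomorphisms and $\SL_L$ has no non-trivial characters. All irreducible summands of $F_1\otimes F_2$ have the same central character. Hence $\cT$ and $\cO$ come from different factors of $E$. An irreducible representation of $\GL_{L-1}$ has dimension $1$ or at least $L-1$, so $F_1\otimes F_2\cong\cT$ forces one of the $F_i$ to be a line bundle.

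Our hypotheses are symmetric in the two factors of $Y$, up to the sign of $s$. We may therefore assume that the composition factors of $E$ are
\begin{equation*}
E_1=\cO(i)\boxtimes\cT(-i)\qquad\text{and possibly}\qquad E_0=\cO(j)\boxtimes\cO(-j).
\end{equation*}
The group $\SL_L^2$ acts trivially on $H^0(E_0)$, which is zero unless $j=0$. If $i\leq0$, the first factor $\SL_L$ acts trivially on $H^0(E_1)$. If $i\geq2$, the second does. In either case that factor acts trivially on $H^0(E)$, by complete reducibility. Then $s$ vanishes on all translates of $\delta$ by that factor. These cover $Z$, which is impossible. So $i=1$.

The fibre of $E_1$ at $([\phi],[\phi'])$ is $\Hom(\CC\phi,\CC^L/\CC\phi')$, and $H^0(E_1)=\Mat_L(\CC)$. A matrix $m$ gives the section $\phi\mapsto\phi m\bmod\phi'$. The natural action of $\GL_L^2$ on sections is $m\mapsto g_1mg_2^{-1}$. The sections vanishing on $\delta$ are the scalar matrices.

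\emph{Step 4: the space $M$.}
If $E|_\delta=\cT$, then $E=E_1$, and $M=H^0(E_1)$ by irreducibility. Otherwise consider the image of $M$ in $H^0(E|_\delta)=\mathfrak{sl}_L\oplus\CC$. It is $\SL_L$-invariant and generates $E|_\delta$, so it is the whole space. As $s$ lies in the kernel, $\dim M\geq L^2+1$. This forces $j=0$ and $M=H^0(E)$. The K\"unneth formula gives $H^1(E_1)=H^1(E_1^*)=0$, and so $E\cong E_1\oplus\cO$.

In both cases put $N=H^0(E_1)$. The group $H$ preserves $E_1$, since $\Hom(E_1,\cO)=0$. The endomorphisms of $E_1$ are scalar, which gives (i). We also have $E_1|_\delta=\cT$, so $N$ consists of those elements of $M$ whose restriction to $\delta$ is tangent to $\PP$. One of them is $s$, and (ii) follows on rescaling the identification. For $v=(p,p)$ we find the restriction of $B_v\xi$ to $\delta$ by differentiating $\phi=\psi A(p;\lambda)^{-1}$ with $\psi$ fixed. It is the vector field on $\PP$ defined by the matrix $-(\partial_\xi A)A^{-1}$. This proves (iii).
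\end{proof}

By (i), (ii) and \eqref{eq:S2} there is a non-zero rational function $\chi$ on $Y$ with
\begin{align}
T_vm&=\chi(v)\,A(v_1;\lambda)\,m\,A(v_2;\lambda)^{-1},\qquad m\in N, \label{eq:T}\\
B_v\,s(v)&=1-\chi(v)\,A(v_1;\lambda)A(v_2;\lambda)^{-1}. \label{eq:S3}
\end{align}

Let $U$ be the unipotent radical of $H$. It acts trivially on the irreducible module $N$. If it acts trivially on $M$, then $M$ is completely reducible. In that case we replace $M$ by $N$ and compose $B$ with the equivariant projection onto $N$. This preserves \eqref{eq:K2}, \eqref{eq:S3} and (iii), and creates no new poles. So we may assume that
\begin{equation} \label{eq:U}
\text{every $U$-fixed vector of $M$ lies in $N$.}
\end{equation}

\subsection{The resonance pole}

\begin{Lem} \label{lem:poles}
The map $B$ has a pole along $\Gamma_1$ or along $\Gamma_2$. If it has a pole along $\Gamma_j$, then on $\Gamma_j\times Y$
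\begin{equation} \label{eq:c}
\mc(u,v)=e_j(u,v)\,K_j(u^v)^{-1}\,C_j(v)\,K_j(u),
\end{equation}
where $K_j\colon\Gamma_j\dashrightarrow\GL_L$ is rational and
\begin{equation*}
C_1(v)=\chi(v)^{-1}A(v_2;\lambda)^T,\qquad C_2(v)=\chi(v)^{-1}A(v_1;\lambda)^{-1}.
\end{equation*}
The scalar $e_j$ is regular and non-zero wherever $u$ and $u^v$ are general points of $\Gamma_j$ and $A(v_j;\lambda)$ is regular and invertible.
\end{Lem}
\begin{proof}
In the notation of Lemma~\ref{lem:dense}, with $\mu_1=\lambda$, the matrix $(\partial_\xi A)\adj A$ equals $(\partial_\xi A)w\phi_0$ at $p_0$. By \eqref{eq:onto} it has rank one for a suitable $\xi$, and so is not scalar. By Lemma~\ref{lem:M}(iii), $B$ is not regular along $\delta$. Since $Y$ is smooth, some polar divisor of $B$ contains $\delta$.

Let $\Gamma$ be any irreducible polar divisor of $B$ containing $\delta$. By Lemma~\ref{lem:div}, applied to $Z\times\Gamma$, it is the preimage of an irreducible plane curve $\gamma=0$ through $(\lambda,\lambda)$. Let $n$ be the order of the pole, and let $\ell_u$ be the restriction of $\gamma^nB_u$ to $\Gamma$. By (G2), the matrices $\ma(v,u)$ and $\mc(u,v)^{\pm1}$ are regular for general $(u,v)\in\Gamma\times Y$. The function $\gamma$ is invariant under $u\mapsto u^v$. Thus \eqref{eq:K2} gives
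\begin{equation} \label{eq:ell}
\ell_u=T_v\,\ell_{u^v}\,\mc(u,v).
\end{equation}
The image $\Pi_u$ of $\ell_u$ therefore satisfies $T_v\Pi_{u^v}=\Pi_u$ and $1\leq\dim\Pi_u\leq L$.

Fix a general point $(\mu_1,\mu_2)$ of the curve. Each $\mu_i$ is either $\lambda$ or general, so $\mu_i\notin\Sigma$. Let $\tilde H\subset H\times\GL_L^2$ be the closed group generated by the elements
\begin{equation*}
\bigl(T_v,g_v;\ A(v_1;\mu_1),A(v_2;\mu_2)\bigr).
\end{equation*}
It projects onto both $H$ and $\GL_L^2$. On the fibre of $\Gamma$ over $(\mu_1,\mu_2)$ the map $u\mapsto\Pi_u$ is $\tilde H$-equivariant. The unipotent radical of $\tilde H$ maps onto $U$ and maps trivially to $\GL_L^2$. Hence $\Pi_u$ is $U$-invariant and contains a non-zero $U$-fixed vector. By \eqref{eq:U}, $\Pi_u\cap N\neq0$.

Suppose $\mu_1\neq\lambda$. By Lemma~\ref{lem:dense}(i), for every $g\in\GL_L$ the group $\tilde H$ contains an element $(T,g,1;1,1)$. By Lemma~\ref{lem:M}(i), $\Pi_u\cap N$ is then a left ideal of $\Mat_L(\CC)$. Likewise it is a right ideal if $\mu_2\neq\lambda$. It cannot be two-sided, since its dimension lies between $1$ and $L<L^2$. So $\Gamma$ is $\Gamma_1$ or $\Gamma_2$. A non-zero one-sided ideal has dimension at least $L$. Hence $\ell_u$ is an isomorphism onto a minimal right ideal if $\Gamma=\Gamma_1$, and onto a minimal left ideal if $\Gamma=\Gamma_2$.

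We can therefore write
\begin{equation*}
\ell_u\xi=\omega(u)\,(K_1(u)\xi)^T\quad\text{on }\Gamma_1,\qquad \ell_u\xi=(K_2(u)\xi)\,\psi(u)\quad\text{on }\Gamma_2,
\end{equation*}
with a rational column $\omega\neq0$ or a rational row $\psi\neq0$. Substituting this and \eqref{eq:T} in \eqref{eq:ell} gives \eqref{eq:c}, with the scalars determined by
\begin{equation*}
\omega(u)=e_1\,A(v_1;\lambda)\,\omega(u^v),\qquad e_2\,\psi(u^v)=\psi(u)A(v_2;\lambda).
\end{equation*}
The last assertion follows from these equations.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pole}]
We examine \eqref{eq:c} along the three subvarieties
\begin{gather*}
W_1=\cR_2\cap(\Gamma_1\times Y)=\Gamma_1\times\Gamma_2,\qquad W_2=\cR_1\cap(\Gamma_2\times Y)=\Gamma_2\times\Gamma_1,\\
W_3=\cR_1\cap(\Gamma_1\times Y).
\end{gather*}
At a general point of each, both matrices $A(v_i;\alpha(u_i))$ are invertible, and $u$ and $u^v$ are general in the relevant $\Gamma_j$. So all factors on the right of \eqref{eq:c} other than $C_j(v)$ are regular and invertible there. By (G3), $\mc$ is regular along all three.

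Suppose $B$ has a pole along $\Gamma_1$. Regularity along $W_1$ shows that $C_1$ is regular along $\Gamma_2$, so $\chi$ does not vanish along $\Gamma_2$. The right side of \eqref{eq:S3} then has a pole along $\Gamma_2$. As $s(v)$ is regular there, $B$ has a pole along $\Gamma_2$.

Suppose $B$ has a pole along $\Gamma_2$. Regularity along $W_2$ shows that $C_2$ is regular along $\Gamma_1$, so $\chi$ has a pole along $\Gamma_1$. By \eqref{eq:S3} so has $B$.

By Lemma~\ref{lem:poles}, $B$ thus has poles along both divisors, and both versions of \eqref{eq:c} hold. The matrix $C_2$ is a scalar multiple of $\adj A(v_1;\lambda)$, which has rank one along $\Gamma_1$. So $\mc$ has rank at most one along $W_2$. At a general point of $W_3$ the point $v$ is general in $Y$. So $C_1(v)$ is invertible there, and $\mc$ has rank $L\geq2$. By (G3) both ranks equal the general rank of $\mc$ on $\cR_1$. This is a contradiction.
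\end{proof}

The pole cannot be avoided even if traces and determinants are allowed.

\begin{Cor}
Let $L\geq2$. Let $\hat r$ be a rational solution of the braid relation on $\Mat_2(\CC)^L$ which commutes with simultaneous conjugation and is regular at general scalar arguments. Suppose that on diagonal matrices $\tau\circ\hat r$ acts as two copies of the geometric $R$-matrix. Then $\hat r$ is singular at general diagonal arguments whose monodromies satisfy $\alpha_{22}=\beta_{11}$.
\end{Cor}
\begin{proof}
Conjugation by diagonal matrices shows that $\hat r$ preserves upper triangular arguments, that it is linear in their corner entries, and that its diagonal part does not depend on those entries. Unipotent conjugation gives the condition on $s$. We obtain a triangular extension whose coefficients are partial derivatives of $\hat r$ at diagonal arguments. Conjugation by the permutation matrix exchanges $\cR_1$ and $\cR_2$, so Proposition~\ref{prop:pole} gives the claim.
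\end{proof}

\begin{Rem}
Triangular extensions do exist: the solution of \eqref{eq:h} in triangular matrices gives one. The corner entry of $h_1$ is found from $h_1\alpha-\beta h_1=\cP_1$ by dividing by $\alpha_{22}-\beta_{11}$, which is the equation of $\cR_1$.
\end{Rem}

\section{Concluding remarks}
The centrality of both monodromies in \cite{Doliwa} can be replaced by an algebraic equation for one of them. It cannot simply be dropped, however the rational formulas are modified. The obstruction already appears for triangular $2\times2$ matrices, and it applies to every map satisfying (D1)--(D4).

Our proof uses characteristic zero, and it requires the Yang--Baxter equation to hold exactly. The non-commutative lifts of plane Cremona transformations in \cite{Usnich} satisfy their relations only up to inner automorphisms. We do not know whether the geometric $R$-matrix has a lift in that weaker sense. It would also be useful to extend Proposition~\ref{prop:pole} to Lax matrices with kernels of higher dimension, where Grassmannians take the place of $\PP$.

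\begin{thebibliography}{99}

\bibitem{ABS} V.~E. Adler, A.~I. Bobenko, Yu.~B. Suris, \emph{Geometry of Yang--Baxter maps: pencils of conics and quadrirational mappings}, Comm. Anal. Geom. \textbf{12} (2004), 967--1007.

\bibitem{Cohn} P.~M. Cohn, \emph{Skew fields. Theory of general division rings}, Cambridge University Press, 1995.

\bibitem{Doliwa} A. Doliwa, \emph{Non-commutative rational Yang--Baxter maps}, Lett. Math. Phys. \textbf{104} (2014), 299--309; arXiv:1308.2824.

\bibitem{DN} A. Doliwa, M. Noumi, \emph{The Coxeter relations and KP map for non-commuting symbols}, arXiv:1910.14420.

\bibitem{Drinfeld} V.~G. Drinfeld, \emph{On some unsolved problems in quantum group theory}, Lecture Notes in Math. \textbf{1510}, Springer, 1992, 1--8.

\bibitem{Etingof} P. Etingof, \emph{Geometric crystals and set-theoretical solutions to the quantum Yang--Baxter equation}, Comm. Algebra \textbf{31} (2003), 1961--1973.

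\bibitem{ILP} R. Inoue, T. Lam, P. Pylyavskyy, \emph{On the cluster nature and quantization of geometric $R$-matrices}, arXiv:1607.00722.

\bibitem{Johnson} R.~E. Johnson, \emph{On the equation $\chi\alpha=\gamma\chi+\beta$ over an algebraic division ring}, Bull. Amer. Math. Soc. \textbf{50} (1944), 202--207.

\bibitem{KNY} K. Kajiwara, M. Noumi, Y. Yamada, \emph{Discrete dynamical systems with $W(A^{(1)}_{m-1}\times A^{(1)}_{n-1})$ symmetry}, Lett. Math. Phys. \textbf{60} (2002), 211--219.

\bibitem{KVV} D.~S. Kaliuzhnyi-Verbovetskyi, V. Vinnikov, \emph{Noncommutative rational functions, their difference-differential calculus and realizations}, arXiv:1003.0695.

\bibitem{Kassotakis} P. Kassotakis, \emph{Non-Abelian hierarchies of compatible maps, associated integrable difference systems and Yang--Baxter maps}, arXiv:2202.03412.

\bibitem{KK} P. Kassotakis, T. Kouloukas, \emph{On non-abelian quadrirational Yang--Baxter maps}, arXiv:2109.11975.

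\bibitem{KKN} P. Kassotakis, T. Kouloukas, M. Nieszporski, \emph{Non-Abelian elastic collisions, associated difference systems of equations and discrete analytic functions}, arXiv:2412.03543.

\bibitem{Odesskii} A. Odesskii, \emph{Set-theoretical solutions to the Yang--Baxter relation from factorization of matrix polynomials and $\theta$-functions}, arXiv:math/0205051.

\bibitem{OSS} C. Okonek, M. Schneider, H. Spindler, \emph{Vector bundles on complex projective spaces}, Birkh\"auser, 1980.

\bibitem{PSTV} V.~G. Papageorgiou, Yu.~B. Suris, A.~G. Tongas, A.~P. Veselov, \emph{On quadrirational Yang--Baxter maps}, SIGMA \textbf{6} (2010), 033; arXiv:0911.2895.

\bibitem{SV} Yu.~B. Suris, A.~P. Veselov, \emph{Lax matrices for Yang--Baxter maps}, J. Nonlinear Math. Phys. \textbf{10}, suppl.~2 (2003), 223--230.

\bibitem{Usnich} A. Usnich, \emph{The action of the Cremona group on the non-commutative ring}, arXiv:0710.4561.

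\bibitem{Veselov} A.~P. Veselov, \emph{Yang--Baxter maps and integrable dynamics}, Phys. Lett. A \textbf{314} (2003), 214--221.

\end{thebibliography}

\end{document}
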